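\documentclass[12pt,leqno,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Matrix entropies beyond operator convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hansen and Zhang conjectured that the second derivative of a matrix entropy is
operator convex. We disprove this: for $c\ge0$ the function $t^2/2-c\log(1+t)$
is a matrix entropy exactly when $c\le3$. We then describe the class up to a
universal constant. If $\varphi$ is a matrix entropy, then $\varphi'$ is
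operator monotone and $t\varphi''(t)$ is increasing, and the converse holds
with $t^{1/30}$ in place of $t$. Finally we show that no fixed matrix order
decides membership, even among functions with operator monotone derivative.
\end{abstract}

\section{Introduction and main results}

The entropy method derives concentration inequalities from the subadditivity of
functionals of the form $\mathbb E\,\varphi(Z)-\varphi(\mathbb EZ)$
\cite{BBLM,LO}. Chen and Tropp \cite{CT} carried the method over to random
matrices and proved subadditivity for the class of functions defined below.

Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm, $\tr(y)^2$ means
$\tr(y^2)$, and ``increasing'' and ``decreasing'' are meant in the weak sense.
We write $df(x)$ for the Fr\'echet differential of the matrix function $f$.

\begin{definition}
The class $\Phi_n$ consists of the affine functions on $(0,\infty)$ and of those
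$\varphi\in C^2(0,\infty)$ with $\varphi''>0$ for which, with $f=\varphi'$, the
map $x\mapsto df(x)^{-1}$ is concave on the positive definite $n\times n$
matrices. The members of $\Phi_\infty=\bigcap_n\Phi_n$ are called matrix
entropies.
\end{definition}

The classes $\Phi_n$ decrease with $n$, and for $n=1$ the condition says that
$1/\varphi''$ is concave. Hansen and Zhang \cite[Theorems 1.2 and 1.3]{HZ} gave
several equivalent forms of the definition and proved that
$\varphi\in\Phi_\infty$ whenever $\varphi''$ is positive, decreasing and
operator convex. They conjectured that there are no other matrix entropies. Our
first result shows that there are.

\begin{theorem}\label{A}
If $\varphi'$ is operator monotone and $\varphi''(0+)\le4\varphi''(\infty)$,
then $\varphi\in\Phi_\infty$. The constant $4$ is best possible: for $c\ge0$,
\[
\tfrac12t^2-c\log(1+t)\in\Phi_\infty\quad\text{if and only if}\quad c\le3 .
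\]
For $c>0$ the second derivative of this function is not operator convex.
\end{theorem}

The next theorem gives a necessary and a sufficient condition that differ only
in the value of an exponent.

\begin{theorem}\label{B}
For $\gamma>0$ let $\mathcal C_\gamma$ be the set of functions $\varphi$ on
$(0,\infty)$ such that $\varphi'$ is operator monotone and
$t^\gamma\varphi''(t)$ is increasing. Then
\[
\mathcal C_{1/30}\subseteq\Phi_\infty\subseteq\mathcal C_1 .
\]
\end{theorem}

In particular, if $\varphi$ is not affine and $\varphi'$ is operator monotone,
then concavity of $1/\varphi''$ is necessary for $\varphi\in\Phi_\infty$ and
concavity of $(1/\varphi'')^{30}$ is sufficient. The natural repair of the
conjecture is that concavity of $1/\varphi''$ already suffices. This is false,
and so is every variant with $\Phi_n$ in place of $\Phi_1$.

\begin{theorem}\label{C}
For $\beta\ge0$ let $\varphi_\beta$ be a function with second derivative
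\[
\varphi_\beta''(t)=\beta+\frac{10}{(1+t)^2}
+\int_0^\infty\frac{\sqrt{1+\lambda}}{(t+\lambda)^2}\,d\lambda .
\]
Then $\varphi_\beta'$ is operator monotone, and there is a strictly increasing
sequence $0<\beta_1<\beta_2<\dots<10/3$ such that $\varphi_\beta\in\Phi_n$ if
and only if $\beta\ge\beta_n$. Thus, for every $n$, the set
$\Phi_n\setminus\Phi_{n+1}$ contains a function with operator monotone
derivative.
\end{theorem}

These results stop short of a closed formula for the members of $\Phi_\infty$.
We also do not know the largest $\gamma$ with
$\mathcal C_\gamma\subseteq\Phi_\infty$; it is less than $1/2$, see
Section~\ref{sec:A}.

Pitrik and Virosztek \cite{PV} proved that $\Phi_n$ is the class of functions
whose Bregman divergence is jointly convex on $n\times n$ matrices, so our
theorems are also statements about these divergences. They record that an early
version of \cite{HZ} claimed the conjecture as a theorem. They also deduced from
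the conjecture that a matrix entropy has an operator monotone derivative, the
condition studied by Lewin and Sabin \cite{LS}; Proposition~\ref{necessary}
proves this unconditionally. Further equivalent descriptions of $\Phi_\infty$
are due to Cheng and Hsieh \cite{CH} and Virosztek \cite{V}, and recent
applications are in \cite{WG}. The earlier result closest in spirit to
Theorem~\ref{A} is Hansen's theorem \cite{H} that
$ts/((t+\mu_1)(s+\mu_2))$ is operator concave on a suitable part of the
quadrant.

\section{The Hessian in terms of the L\"owner measure}

Let $\varphi''>0$ and $f=\varphi'$. We use the following result of Hansen and
Zhang \cite[Theorem 2.1]{HZ}, see also the proof of \cite[Theorem 1]{PV}:
$\varphi\in\Phi_n$ if and only if
\[
Q(x,h)=\tr h\,df(x)h
\]
is jointly convex in self-adjoint $n\times n$ matrices $x,h$ with $x>0$.

We also use three standard facts about positive functions on $(0,\infty)$, see
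\cite[Chapter V]{B} and \cite[Theorem 3.1]{AH}. An operator concave function is
operator monotone. A decreasing operator convex function is operator
decreasing. An operator decreasing function has the form
\begin{equation}\label{stieltjes}
\beta+\int_{[0,\infty)}\frac{d\mu(\lambda)}{t+\lambda}
=\beta+\int_0^\infty\frac{\mu([0,\lambda])}{(t+\lambda)^2}\,d\lambda
\end{equation}
with $\beta\ge0$ and a positive measure $\mu$.

\begin{proposition}\label{necessary}
$\Phi_\infty\subseteq\mathcal C_1$.
\end{proposition}

\begin{proof}
Let $\varphi\in\Phi_\infty$ be non-affine, and let $k(t)=(f(t)-f(1))/(t-1)$,
with $k(1)=f'(1)$. We use block matrices as in \cite[Section 4]{HZ}. If
$h=\left(\begin{smallmatrix}0&\xi\\ \xi^*&0\end{smallmatrix}\right)$ for a
column vector $\xi$, then
\[
\tr h\,df(x\oplus1)^{-1}h=2\,\xi^*k(x)^{-1}\xi .
\]
Hence $1/k$ is operator concave, so it is operator monotone, and $k$ has the
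form \eqref{stieltjes}. Each function $(t-1)/(t+\lambda)$ is operator monotone,
and therefore so is $f(t)=f(1)+(t-1)k(t)$. Finally $1/\varphi''$ is positive
and concave, so $1/(t\varphi''(t))$ is decreasing.
\end{proof}

From now on $f$ is operator monotone. By L\"owner's theorem there are a unique
$\beta\ge0$ and a unique positive measure $\nu$ on $[0,\infty)$ with
$\int(1+\lambda)^{-2}d\nu<\infty$ such that
\begin{equation}\label{loewner}
\varphi''(t)=\beta+\int\frac{d\nu(\lambda)}{(t+\lambda)^2},\qquad
df(x)h=\beta h+\int(x+\lambda)^{-1}h(x+\lambda)^{-1}d\nu(\lambda),
\end{equation}
and every such pair $(\beta,\nu)$ occurs. By \eqref{stieltjes}, the conjecture
asserts that the measure $\nu$ of a matrix entropy has an increasing density.

A \emph{configuration} of order $n$ is a quadruple $X=(x,a,h,b)$ of
self-adjoint $n\times n$ matrices with $x>0$. To it we attach the following
functions of $\lambda\ge0$:
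\begin{equation}\label{defF}
\begin{gathered}
R=(x+\lambda)^{-1},\qquad M=aRh,\qquad S=M+M^*,\\
N=\tr(RM)^2,\qquad F=\|b-S\|_\lambda^2-N .
\end{gathered}
\end{equation}
Here $\|y\|_\lambda=\|R^{1/2}yR^{1/2}\|$. The function $N$ is real by cyclicity
of the trace, and $F(\lambda)=O(\lambda^{-2})$ at infinity.

\begin{proposition}\label{hessian}
We have $\varphi\in\Phi_n$ if and only if
\[
\Delta(X):=\beta\|b\|^2+\int F\,d\nu\ge0
\]
for every configuration $X$ of order $n$.
\end{proposition}

\begin{proof}
Write $\tilde y=R^{1/2}yR^{1/2}$. By \eqref{loewner},
\[
Q(x+\eps a,h+\eps b)=\beta\|h+\eps b\|^2
+\int\tr\bigl((\tilde h+\eps\tilde b)(1+\eps\tilde a)^{-1}\bigr)^2d\nu .
\]
The coefficient of $\eps^2$ in the integrand is
\[
\tr(\tilde b-\tilde h\tilde a)^2+2\tr\tilde h(\tilde h\tilde a^2-\tilde b\tilde a)
=\tr(\tilde b-\tilde a\tilde h-\tilde h\tilde a)^2-\tr(\tilde a\tilde h)^2=F .
\]
So $2\Delta(X)$ is the Hessian of $Q$ at $(x,h)$ in the direction $(a,b)$.
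\end{proof}

In a basis where $x$ is diagonal with entries $x_i$, and with
$R_i=(x_i+\lambda)^{-1}$, we have
\[
F=\sum_{i,j}R_iR_jF_{ij},\qquad F_{ij}=|b_{ij}-S_{ij}|^2-\re M_{ij}M_{ji},
\]
and
\begin{equation}\label{polar}
4\re M_{ij}M_{ji}=|S_{ij}|^2-|M_{ij}-\overline{M_{ji}}|^2 .
\end{equation}
For complex numbers $y,z$, the quantity $|y-z|^2$ is at least
$\frac14|z|^2-\frac13|y|^2$ and at least $\frac12|z|^2-|y|^2$. Hence
\begin{align}
F_{ij}&\ge-\tfrac13|b_{ij}|^2,\label{third}\\
F_{ij}&\ge\tfrac12\bigl(|M_{ij}|^2+|M_{ji}|^2\bigr)-|b_{ij}|^2 .\label{coercive}
\end{align}

The next lemma is Lieb's convexity theorem \cite{L} for $f=\log$, written as a
sum of squares. The proof follows the argument of \cite[Section 5]{HZ}.

\begin{lemma}\label{sos}
The function $\Psi(\lambda)=\int_\lambda^\infty F(s)\,ds$ is non-negative, and
\begin{equation}\label{psi}
\Psi(0)=\sum_{i,j}\int_0^\infty
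\bigl|b_{ij}-M_{ij}(p)-\overline{M_{ji}(q)}\bigr|^2R_i(p)R_j(p)\,dp,
\qquad q=\frac{x_ix_j}p .
\end{equation}
The measure $R_i(p)R_j(p)\,dp$ is invariant under $p\mapsto q$.
\end{lemma}

\begin{proof}
For $f=\log$ we have $\beta=0$ and $d\nu=d\lambda$, so $\Delta(X)=\Psi(0)$. Also
$Q(x,h)=\int_0^1\tr hK_x^{-1}h\,du$, where $K_xy=uxy+(1-u)yx$. Taking the
coefficient of $\eps^2$ gives
\[
\Psi(0)=\int_0^1\bigl\|K_x^{-1/2}(b-K_aK_x^{-1}h)\bigr\|^2du .
\]
The $(i,j)$ entry of $K_aK_x^{-1}h$ is $M_{ij}(p)+\overline{M_{ji}(q)}$ with
$p=(1-u)x_j/u$ and $q=ux_i/(1-u)$. The measure $du/(ux_i+(1-u)x_j)$ becomes
$R_i(p)R_j(p)\,dp$ in the variable $p$, and $R_i(q)R_j(q)\,dq$ in the variable
$q$. This proves \eqref{psi} and the invariance. Replacing $x$ by $x+\lambda$
shows that $\Psi(\lambda)\ge0$.
\end{proof}

\section{The counterexample}\label{sec:A}

\begin{proof}[Proof of Theorem~\ref{A}]
The hypothesis says that $\int\lambda^{-2}d\nu\le3\beta$. Since
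$R_i\le1/\lambda$, inequality \eqref{third} gives
\[
\Delta(X)\ge\Bigl(\beta-\frac13\int\frac{d\nu(\lambda)}{\lambda^2}\Bigr)\|b\|^2\ge0 ,
\]
so $\varphi\in\Phi_\infty$. The function $t^2/2-c\log(1+t)$ has $\beta=1$ and
$\nu=c\delta_1$, and is therefore a matrix entropy when $0\le c\le3$. Its second
derivative is $g(t)=1+c(1+t)^{-2}$, and
\[
gg''-2(g')^2=\frac{2c}{(1+t)^4}\Bigl(3-\frac c{(1+t)^2}\Bigr).
\]
For $c>3$ this is negative near $t=0$, so $1/g$ is not concave. For $c>0$ the
function $g$ is positive and decreasing and $\nu$ has no density. By
\eqref{stieltjes} and the uniqueness of $\nu$, the function $g$ is not operator
convex.
\end{proof}

For $c=3$ the supremum of $-tg'(t)/g(t)=6t/((1+t)^3+3(1+t))$ is less than $1/2$,
because $t^3+3t^2-6t+4>0$ on $[0,\infty)$. The same then holds for $c$ slightly
larger than $3$. Hence $\mathcal C_\gamma\not\subseteq\Phi_\infty$ for some
$\gamma<1/2$.

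\section{Proof of Theorem~\ref{B}}

In view of Proposition~\ref{necessary} we must show that
$\mathcal C_{1/30}\subseteq\Phi_\infty$. We prove a more general criterion.
Suppose that $\nu(\{0\})=0$, and let $\eta=\lambda^{-2}\nu+\beta\delta_\infty$.
This is a measure on $(0,\infty]$ with
$\varphi''(t)=\int(1+t/\lambda)^{-2}d\eta(\lambda)$.

\begin{theorem}\label{criterion}
Let $\kappa=1/7$. If
\begin{equation}\label{hardy}
\int_{(0,t]}\lambda\,d\eta(\lambda)\le\kappa\,t\,\eta((t,\infty])
\qquad\text{for all }t>0,
\end{equation}
then $\varphi\in\Phi_\infty$.
\end{theorem}

The measure $\eta=\sum_{m\in\mathbf Z}(19/20)^m\delta_{2^m}$ satisfies
\eqref{hardy}. So the L\"owner measure of a matrix entropy may be purely atomic,
with $\beta=0$.

The proof rests on an upper bound for $N$ that uses the cyclic symmetry of the
trace.

\begin{lemma}\label{path}
Let $Z$ run through an absolutely continuous increasing path of real diagonal
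matrices from $0$ to $R$. Then
\[
\tr(RaRh)^2\le\frac12\sum_{i,j}\int\bigl|(aZh+hZa)_{ij}\bigr|^2\,d(Z_iZ_j).
\]
\end{lemma}

\begin{proof}
Put $Y=aZh$. The derivative of $\tr(ZaZh)^2$ along the path is
\[
2\tr\dot ZYZY+2\tr\dot ZY^*ZY^*=4\sum_{i,j}\dot Z_iZ_j\re Y_{ij}Y_{ji}
\le\sum_{i,j}\dot Z_iZ_j\,|(Y+Y^*)_{ij}|^2 ,
\]
where we used \eqref{polar}. Symmetrise in $i,j$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
We may assume $\eta\ne0$. Let $\tau_*\in(0,\infty]$ be the total mass of $\eta$,
and let $\lambda(\tau)$, $0<\tau<\tau_*$, be the decreasing function that
carries Lebesgue measure to $\eta$. It is infinite for $\tau<\beta$ and finite
for $\tau>\beta$. By \eqref{hardy} we have $\eta((t,\infty])>0$ for all $t$, so
$\lambda(0+)=\infty$. Since $\eta((\lambda(\sigma),\infty])\le\sigma$, we also
have
\begin{equation}\label{L}
L(\sigma):=\int_\sigma^{\tau_*}\lambda(\tau)\,d\tau\le\kappa\sigma\lambda(\sigma),
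\qquad\sigma>\beta .
\end{equation}
As $L'=-\lambda$, it follows that $\sigma^{1/\kappa}L(\sigma)$ is decreasing.

Fix a configuration with $x$ diagonal, and regard $R$, $S$ and $N$ as functions
of $\tau$, equal to zero where $\lambda=\infty$. In this proof a bar denotes the
average over $(0,\tau)$. Then $R$ and $\bar R$ are increasing, $\bar R\le R$,
and $\bar R(0+)=0$. The functions $e_i=(1+x_i/\lambda)^{-1}=\lambda R_i$ are
decreasing. For fixed $i,j$ we set
\[
\omega=e_ie_j,\qquad u=S_{ij}-b_{ij},\qquad v=u-\bar u ,
\]
and we suppress the dependence on $i,j$. Then $v=0$ on $(0,\beta)$, and
\begin{equation}\label{Dtau}
\Delta(X)=\sum_{i,j}\int_0^{\tau_*}|u|^2\omega\,d\tau
-\int_\beta^{\tau_*}\lambda^2N\,d\tau .
\end{equation}
We have $\bar u'=v/\tau$, which gives the classical identity
$(\tau|\bar u|^2)'=|u|^2-|v|^2$ for the Hardy averaging operator. Thus
$\int_0^\tau|v|^2\le\int_0^\tau|u|^2$ for every $\tau$. Since $\omega$ is
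decreasing,
\begin{equation}\label{vu}
\int|v|^2\omega\,d\tau\le\int|u|^2\omega\,d\tau .
\end{equation}

For $\tau>\beta$ apply Lemma~\ref{path} to the following path. First go along
the straight segment from $0$ to $R(\tau)-\bar R(\tau)$. Then follow
$R(\tau)-\bar R(s)$ as $s$ decreases from $\tau$ to $0$. On the segment,
$|(aZh+hZa)_{ij}|\le|v(\tau)|$. On the second part this entry equals
$u(\tau)-\bar u(s)=v(\tau)+\int_s^\tau v\,d\sigma/\sigma$. Hence
\begin{equation}\label{Nbound}
\lambda(\tau)^2N(\tau)\le\frac12\sum_{i,j}\int_{(0,\tau]}
\Bigl|v(\tau)+\int_s^\tau v(\sigma)\frac{d\sigma}\sigma\Bigr|^2d\Omega_\tau(s),
\end{equation}
where $\Omega_\tau$ is the measure on $(0,\tau]$ given by
\[
\Omega_\tau([s,\tau])=\lambda(\tau)^2\bigl(R_i(\tau)-\bar R_i(s)\bigr)
\bigl(R_j(\tau)-\bar R_j(s)\bigr).
\]
Its total mass is $\omega(\tau)$. Expanding the square, we find
\begin{align*}
J&:=\int_\beta^{\tau_*}\!\!\int\Bigl|\int_s^\tau v\,\frac{d\sigma}\sigma\Bigr|^2
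d\Omega_\tau(s)\,d\tau
\le2\iint_{\beta<\sigma<\sigma'}|v(\sigma)v(\sigma')|\,K(\sigma,\sigma')\,
\frac{d\sigma\,d\sigma'}{\sigma\sigma'},
\end{align*}
with $K(\sigma,\sigma')=\int_{\sigma'}^{\tau_*}\Omega_\tau((0,\sigma))\,d\tau$.
For $\sigma<\sigma'<\tau$ we have
\begin{align*}
\Omega_\tau((0,\sigma))
&\le\lambda(\tau)\bigl(e_i(\sigma')R_j(\sigma)+e_j(\sigma')R_i(\sigma)\bigr)
\le2\lambda(\tau)\sqrt{\frac{\omega(\sigma)\omega(\sigma')}
{\lambda(\sigma)\lambda(\sigma')}}\,,
\end{align*}
because $e_i(\sigma')^2\le e_i(\sigma)e_i(\sigma')$ and
$R_j(\sigma)^2\le R_j(\sigma)R_j(\sigma')$. By \eqref{L} and the remark after
it,
\[
L(\sigma')\le(\sigma/\sigma')^{1/(2\kappa)}\sqrt{L(\sigma)L(\sigma')}
\le\kappa\,(\sigma/\sigma')^{1/(2\kappa)}
\sqrt{\sigma\sigma'\lambda(\sigma)\lambda(\sigma')}.
\]
Therefore
$K(\sigma,\sigma')\le2\kappa(\sigma/\sigma')^{1/(2\kappa)}
\sqrt{\sigma\omega(\sigma)\,\sigma'\omega(\sigma')}$. Young's convolution
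inequality in the variable $\log\sigma$ now gives
$J\le8\kappa^2\int|v|^2\omega\,d\tau$. By \eqref{Nbound}, Minkowski's inequality
and \eqref{vu},
\[
\int_\beta^{\tau_*}\lambda^2N\,d\tau
\le\frac{(1+\sqrt8\,\kappa)^2}2\sum_{i,j}\int|u|^2\omega\,d\tau .
\]
Since $(1+\sqrt8/7)^2<2$, formula \eqref{Dtau} shows that $\Delta(X)\ge0$.
\end{proof}

To finish the proof of Theorem~\ref{B}, let $\gamma=1/30$ and
$\varphi\in\mathcal C_\gamma$. Then $\varphi''(s)\le(t/s)^\gamma\varphi''(t)$
for $s\le t$. Hence $\nu(\{0\})=0$ and
$(1-\gamma)\int_0^t\varphi''\le t\varphi''(t)$. With $y=t/\lambda$ the last
inequality reads
\[
\int\frac{(1-\gamma)y-\gamma}{(1+y)^2}\,d\eta(\lambda)\le0 .
\]
The integrand is at least $(1-2\gamma)/(4y)$ for $y\ge1$, and at least $-\gamma$
for $y<1$. So \eqref{hardy} holds with the constant $4\gamma/(1-2\gamma)=1/7$,
and Theorem~\ref{criterion} applies.\qed

\section{Proof of Theorem~\ref{C}}

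Put $w(\lambda)=\sqrt{1+\lambda}$. The derivative of $\varphi_\beta$ is operator
monotone, with L\"owner measure $10\delta_1+w\,d\lambda$. The corresponding
Hessian is
\begin{equation}\label{Dbeta}
\Delta_\beta(X)=\beta\|b\|^2+10F(1)+\int_0^\infty Fw\,d\lambda ,
\end{equation}
and integration by parts gives
\begin{equation}\label{parts}
\int_0^\infty Fw\,d\lambda=\Psi(0)+\int_0^\infty\Psi w'\,d\lambda\ge0 .
\end{equation}
By \eqref{third} we have $F(1)\ge-\|b\|^2/3$. Moreover $\Delta_\beta$ is a
quadratic form in $(a,b)$. Hence $\varphi_\beta\in\Phi_n$ if and only if
$\beta\ge\beta_n$, where
\[
\beta_n=\sup\{-\Delta_0(X):X\text{ of order }n,\ \|b\|=1\}\le10/3 .
\]
The scalar configuration $(1,1,1,\frac34)$ has
$\Delta_0=-\frac{15}{32}+\frac{13}{40}<0$, so $\beta_1>0$. The sequence
$(\beta_n)$ is increasing, and it remains to prove that
$\beta_{n+1}\ne\beta_n$. We shall show that the supremum $\beta_n$ is attained
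once infinite eigenvalues are allowed, and that a maximiser can be improved by
adding one small eigenvalue.

\subsection{Extended configurations}

Put $\rho=(1+x)^{-1}$, $A=\rho^{1/2}a\rho^{1/2}$ and $H=\rho^{1/2}h\rho^{1/2}$,
and let
\begin{equation}\label{coordinates}
B=\rho^{1/2}b\rho^{1/2},\qquad T=T(\lambda)=(1+(\lambda-1)\rho)^{-1}.
\end{equation}
The functions $N$ and $F$ in \eqref{defF} are unchanged when $R,a,h,b$ are
replaced by $T,A,H,B$. For the rest of the paper $M=ATH$, $S=M+M^*$,
$\tilde y=T^{1/2}yT^{1/2}$ and $\|y\|_\lambda=\|\tilde y\|$. With this
replacement \eqref{coercive} and \eqref{psi} remain valid. Note that
$\|B\|_\lambda\le\|b\|/\lambda$.

These formulas define $F$ for any self-adjoint $(\rho,A,H,b)$ with $0\le\rho<1$.
Let $E$ be the projection onto the kernel of $\rho$. We call $(\rho,A,H,b)$ an
\emph{extended configuration} if $EAE=EHE=0$. Then $\tilde A$ and $\tilde H$ are
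$O(\lambda^{-1/2})$ and $\tilde B$ is $O(\lambda^{-1})$ at infinity. So $F$ is a
rational function, regular on $[0,\infty)$ and $O(\lambda^{-2})$ at infinity,
and $\Psi$ and $\Delta_\beta$ are defined.

The same bounds hold uniformly for the ordinary configurations
$(\rho+\eps E,A,H,b)$ with small $\eps>0$. By dominated convergence, an extended
configuration has $\Psi\ge0$. For the same reason it has $\Delta_\beta\ge0$ if
its order is at most $n$ and $\varphi_\beta\in\Phi_n$.

\begin{proposition}\label{strict}
Let $\beta>0$ and $\varphi_\beta\in\Phi_{n+1}$. Then $\Delta_\beta(X)>0$ for
every extended configuration $X$ of order at most $n$ with $b\ne0$.
\end{proposition}

\begin{proof}
Suppose that $\Delta_\beta(X)=0$. We show that $F(0)>0$ and that $F(0)=0$.

The first claim is a scaling identity of Pohozaev type. For $s$ near $1$ the
extended configuration $(\rho/s,A,H,sb)$ has the function $F(1+(\lambda-1)/s)$
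in place of $F$. Its Hessian \eqref{Dbeta} has a minimum at $s=1$, so
\[
0=2\beta\|b\|^2-\int_0^\infty(\lambda-1)F'w\,d\lambda
=2\beta\|b\|^2-F(0)+\int_0^\infty FW\,d\lambda ,
\]
where $W=((\lambda-1)w)'=\frac32w-1/w$. This function is positive and
increasing, so $\int FW=W(0)\Psi(0)+\int\Psi W'\ge0$. Thus
$F(0)\ge2\beta\|b\|^2>0$.

For the second claim we add an eigenvalue $t>0$ to $x$. Given column vectors
$\xi,\zeta,y$, replace $\rho$ by $\rho\oplus(1+t)^{-1}$, and $A,H,b$ by
\[
\begin{pmatrix}A&\eps\xi\\ \eps\xi^*&0\end{pmatrix},\qquad
\begin{pmatrix}H&\eps\zeta\\ \eps\zeta^*&0\end{pmatrix},\qquad
\begin{pmatrix}b&\eps\sqrt{1+t}\,y\\ \eps\sqrt{1+t}\,y^*&0\end{pmatrix}.
\]
This is an extended configuration of order at most $n+1$. Put
$\theta=(1+t)/(t+\lambda)$, $\tilde\xi=T^{1/2}\xi$, $\tilde\zeta=T^{1/2}\zeta$
and $\tilde y=T^{1/2}\rho^{1/2}y$. Up to terms in $\eps^4$, the quantity
$\tr(\tilde B-\tilde S)^2$ increases by
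\[
\eps^2\theta\bigl(2\|\tilde y-\tilde A\tilde\zeta-\tilde H\tilde\xi\|^2
-4\re\tilde\xi^*(\tilde B-\tilde S)\tilde\zeta\bigr),
\]
and $N$ increases by $4\eps^2\theta\re\tilde\xi^*\tilde H\tilde A\tilde\zeta$.
So $F$ increases by $2\eps^2\theta V(\lambda)$, where
\[
V=\|\tilde y-\tilde A\tilde\zeta-\tilde H\tilde\xi\|^2
-2\re\tilde\xi^*G\tilde\zeta,\qquad G=\tilde B-\tilde A\tilde H .
\]
The function $V$ does not depend on $t$, is smooth on $[0,\infty)$, and is
$O(1/\lambda)$ at infinity. The coefficient of $\eps^2$ in $\Delta_\beta$ is
therefore $2V(0)\log(1/t)+O(1)$ as $t\to0$. This coefficient is non-negative, so
$V(0)\ge0$.

From here on $\lambda=0$. The vectors $\tilde\xi,\tilde\zeta$ are arbitrary, and
$\tilde y$ is an arbitrary vector in the range of $1-E$. Minimising over
$\tilde y$ gives
\[
2\re\tilde\xi^*G\tilde\zeta\le\|E(\tilde A\tilde\zeta+\tilde H\tilde\xi)\|^2 .
\]
Scaling one vector at a time, we conclude that
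\begin{equation}\label{kernels}
\ker E\tilde A\subseteq\ker G,\qquad\ker E\tilde H\subseteq\ker G^* .
\end{equation}
Since $E\tilde AE=E\tilde HE=0$, this gives $GE=EG=0$. As
$E\tilde B=\tilde BE=0$, it follows that $E\tilde A\tilde H=0$ and
$E\tilde H\tilde A=0$. Using \eqref{kernels} again we get $G\tilde H=0$ and
$\tilde AG=0$, and from the last identity and \eqref{kernels} also $G^2=0$.
Therefore
\[
F(0)=\tr(G-\tilde H\tilde A)^2-\tr(\tilde H\tilde A)^2
=\tr G^2-2\tr G\tilde H\tilde A=0 .\qedhere
\]
\end{proof}

\subsection{Existence of a maximiser}

\begin{proposition}\label{attained}
There is an extended configuration $X$ of order at most $n$ with $\|b\|=1$ and
$\Delta_{\beta_n}(X)=0$.
\end{proposition}

\begin{proof}
Choose ordinary configurations $X_m=(\rho_m,A_m,H_m,b_m)$ of order $n$, with
$\rho_m$ diagonal, $\|b_m\|=1$ and $\Delta_{\beta_n}(X_m)\to0$. We pass to
subsequences without comment. The letter $C$ denotes constants independent of
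$m$.

\smallskip\noindent
\emph{Step 1: bounds.} By \eqref{Dbeta} and \eqref{parts} we have
$\Psi_m(0)\le C$ and, uniformly in $\sigma>0$,
\begin{equation}\label{bound1}
\int_\sigma^\infty F_m\,(w-w(\sigma))\,d\lambda
=\int_\sigma^\infty\Psi_mw'\,d\lambda\le C .
\end{equation}
By \eqref{coercive} we have $F_m\ge\|M_m\|_\lambda^2-\lambda^{-2}$. Taking
$\sigma=1/2$ we obtain
\begin{equation}\label{bound2}
\int_1^\infty\|M_m\|_\lambda^2\,\sqrt\lambda\,d\lambda\le C .
\end{equation}
The function $\det(1+(\lambda-1)\rho_m)M_m(\lambda)$ is a polynomial of degree
less than $n$, and it is bounded in $L^2(1,2)$. So its coefficients are bounded.
Hence so is each Taylor coefficient $(-1)^kA_m\rho_m^kH_m$ of $M_m$ at
$\lambda=1$.

We may thus assume that $\rho_m\to\rho_*$, that $b_m$ converges, and that
$A_m\rho_m^kH_m$ converges for $k<n$. By the Cayley--Hamilton theorem and
Cauchy's formula, $A_m\chi(\rho_m)H_m$ then converges for every $\chi$
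holomorphic near the spectrum of $\rho_*$. In particular $M_m\to M_*$ and
$F_m\to F_*$ locally uniformly for $\lambda>0$. The matrices $A_m$ and $H_m$
themselves need not be bounded.

\smallskip\noindent
\emph{Step 2: removing the eigenvalues of $x_m$ that tend to zero.} Let $P$ be
the projection onto the eigenspace of $\rho_*$ for the eigenvalue $1$. It is
diagonal and commutes with $\rho_m$. We write $i\in P$ if $P_{ii}=1$, and put
$P^\perp=1-P$. Split $M_m=M_m^0+M_m^1$, where
\[
M_m^0=A_mPT_mH_m,\qquad M_m^1=A_mP^\perp T_mH_m .
\]
By Step 1, $M_m^1\to M_*^1$ locally uniformly on $[0,\infty)$, and
$\lambda M_m^0\to\lambda M_*^0$ uniformly on $|\lambda|\ge\sigma$ for every
$\sigma>0$. The poles of $M_m^0$ tend to zero and their total order is at most
$n$. So $M_*^0$ is a polynomial in $1/\lambda$ without constant term.

We claim that $M_*^0=0$. Suppose not. We first show that
\begin{equation}\label{blowup}
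\liminf_{\lambda\to0}\lambda^2F_*(\lambda)>0 .
\end{equation}
In the limit, $T_i=1/\lambda$ for $i\in P$, while $T_i$ is regular and positive
at $\lambda=0$ for $i\notin P$. By \eqref{coercive}, each term $T_iT_jF_{ij}$ of
$F_*$ is at least $-C\lambda^{-2}$. One of the terms exceeds a positive multiple
of $\lambda^{-3}$, unless $M_*^0=c/\lambda$ for a matrix
$c=P^\perp cP^\perp\ne0$. So consider this remaining case. Cyclicity of the
trace gives
\[
\re\tr(PTM^1)^2=\re\tr(P^\perp TM^0)^2
\]
for each $m$, hence in the limit. It follows that the terms of $N_*$ with
$i,j\in P$ contribute $\lambda^{-2}\re\tr(P^\perp Tc)^2$. The terms with
$i,j\notin P$ contribute the same amount up to $O(1/\lambda)$, and the remaining
terms are $O(1/\lambda)$. The left side of \eqref{blowup} is therefore at least
\[
\sum_{i,j\notin P}T_i(0)T_j(0)
\bigl(|c_{ij}+\overline{c_{ji}}|^2-2\re c_{ij}c_{ji}\bigr)
=2\sum_{i,j\notin P}T_i(0)T_j(0)|c_{ij}|^2>0 .
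\]
This proves \eqref{blowup}. Consequently
$\int_\sigma^1F_*\,(w-w(\sigma))\,d\lambda\to\infty$ as $\sigma\to0$. But
\eqref{bound1} and $F_m\ge-\lambda^{-2}$ show that this integral is bounded
above. Hence $M_*^0=0$, that is,
\begin{equation}\label{small}
\sup_{\lambda\ge\sigma}\lambda\|M_m^0(\lambda)\|\to0
\qquad\text{for every }\sigma>0 .
\end{equation}

Let $X_m^\circ$ be the compression of $X_m$ to the range of $P^\perp$ (if
$P=1$, it is the empty configuration, with $F=0$). Then
$M_m^\circ=P^\perp M_m^1P^\perp$, and $x_m^\circ\ge\delta$ for some $\delta>0$.
For fixed $\lambda>0$, cyclicity and \eqref{small} give
\[
N_m=\tr(T_mM_m^1)^2+o(1)=\tr(P^\perp T_mM_m^*)^2+o(1)=N_m^\circ+o(1).
\]
Discarding the entries of $B_m-S_m$ outside the block $P^\perp$, we obtain
\begin{equation}\label{drop1}
F_m(\lambda)\ge F_m^\circ(\lambda)-o(1),\qquad\lambda>0 .
\end{equation}
We also need the inequality
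\begin{equation}\label{drop2}
\Psi_m(0)\ge\Psi_m^\circ(0)-o(1).
\end{equation}
To prove it, fix a small $\sigma>0$ and compare the terms of \eqref{psi} with
$i,j\notin P$ for the two configurations. The weights $T_iT_j$ are bounded. On
the set where $p,q>\sigma$, the two functions inside the absolute value differ
by $o(1)$ in $L^2$, by \eqref{small}. On the set where $p\le\sigma$, the terms
$B_{ij}$ and $M^1_{ij}(p)$ are bounded, and $q\ge\delta^2/\sigma$. By
\eqref{bound2} and \eqref{small}, this set contributes at most $C\sqrt\sigma$ to
$\Psi_m^\circ(0)$ for large $m$. By symmetry, so does the set where
$q\le\sigma$. Since $\Psi_m(0)$ is bounded and $\sigma$ is arbitrary,
\eqref{drop2} follows.

\smallskip\noindent
\emph{Step 3: rescaling.} In this step $(\rho,A,H,b)$ denotes $X_m^\circ$. The
matrices $A\rho^kH$ are bounded in $m$. Put
\[
\Gamma=\eps_m+\sum_{k<n}\rho^kH^2\rho^k ,
\]
where $\eps_m>0$ is so small that $\eps_m\|A\|^2\le1$. Then $A\Gamma A\le C$ and
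$H^2\le\Gamma$, and $\rho\Gamma\rho\le C\Gamma$ by the Cayley--Hamilton theorem.

Change the basis so that $\Gamma$ is diagonal. Divide the indices into groups so
that the ratios of the eigenvalues of $\Gamma$ stay bounded within each group
and tend to $0$ or $\infty$ between groups. Let $\Sigma$ be the diagonal matrix
whose entries $\sigma_i$ are constant on each group and equal to one of the
eigenvalues of $\Gamma^{1/2}$ in that group. Then $A\Sigma$, $\Sigma^{-1}H$ and
$\Sigma^{-1}\rho\Sigma$ are bounded. Since $A,H,\rho$ are self-adjoint, the
$(i,j)$ entries of
\[
A^\flat=\Sigma^{1/2}A\Sigma^{1/2},\qquad
H^\flat=\Sigma^{-1/2}H\Sigma^{-1/2},\qquad
\rho^\flat=\Sigma^{-1/2}\rho\Sigma^{1/2}
\]
have modulus at most $C\min(\sigma_i/\sigma_j,\sigma_j/\sigma_i)^{1/2}$. So
these matrices converge to self-adjoint matrices $A_\infty,H_\infty,\rho_\infty$
that are block diagonal with respect to the groups. Also $\rho\to\rho_\infty$,
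and $0\le\rho_\infty\le(1+\delta)^{-1}$.

Let $\Pi$ be the projection onto the block diagonal matrices. Put
$b_\infty=\lim\Pi b$ and $X_\infty=(\rho_\infty,A_\infty,H_\infty,b_\infty)$.
With $T^\flat=(1+(\lambda-1)\rho^\flat)^{-1}$ we have
\[
M=\Sigma^{-1/2}A^\flat T^\flat H^\flat\Sigma^{1/2},\qquad
N=\tr\bigl((T^\flat)^*A^\flat T^\flat H^\flat\bigr)^2 .
\]
Hence $\Pi M\to M_\infty$ and $N\to N_\infty$. The matrices $M(\lambda)$ are
bounded in $m$, and $\Pi$ is a contraction for the limiting norm
$\|\cdot\|_\lambda$, because $T_\infty$ is block diagonal. Thus
\begin{equation}\label{lsc}
\liminf_mF_m^\circ(\lambda)\ge F_\infty(\lambda),\qquad\lambda>0 .
\end{equation}

\smallskip\noindent
\emph{Step 4: the limit.} We have $F_m\ge-\lambda^{-2}$, while $F_m^\circ$ and
$F_\infty$ are at least $-(\delta+\lambda)^{-2}$. Fatou's lemma together with
\eqref{drop1}, \eqref{drop2} and \eqref{lsc} gives
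\[
\liminf_m\Psi_m(\lambda)\ge\int_\lambda^\infty F_\infty(s)\,ds,
\qquad\lambda\ge0 .
\]
Since $\Psi_m\ge0$, we may apply Fatou's lemma again in \eqref{parts}. By
Tonelli's theorem we get $\liminf\int F_mw\ge\int F_\infty w$. Also
$\liminf F_m(1)\ge F_\infty(1)$, and therefore
\begin{equation}\label{limit}
\Delta_{\beta_n}(X_\infty)\le-\beta_n\bigl(1-\|b_\infty\|^2\bigr)\le0 .
\end{equation}

Now drop the subscript $\infty$, take $\rho$ diagonal, and let $E$ be the
projection onto $\ker\rho$. As $\lambda\to\infty$ we have $M\to AEH$. If
$\rho_i=0$, then $B_{ij}=0$ and $T_iT_j\ge1/\lambda$ for $\lambda\ge1$. Since
$\int Fw<\infty$, inequality \eqref{coercive} forces the entries $(i,j)$ and
$(j,i)$ of $AEH$ to vanish. Thus $EAEH=AEHE=0$. Replacing $A$ by $A-EAE$ and $H$
by $H-EHE$ therefore changes neither $M$ nor $F$, and it produces an extended
configuration of order at most $n$. For this configuration
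$\Delta_{\beta_n}\ge0$. Since $\beta_n>0$, inequality \eqref{limit} gives
$\|b\|=1$ and $\Delta_{\beta_n}=0$.
\end{proof}

If $\beta_{n+1}=\beta_n$, then $\varphi_{\beta_n}\in\Phi_{n+1}$, and
Propositions~\ref{strict} and~\ref{attained} contradict each other. Hence
$\beta_{n+1}>\beta_n$ for every $n$, and Theorem~\ref{C} is proved.\qed

\end{document}
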